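# Decoherence and the Limits of Thermalization at Driven-Dissipative Critical Points

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study how a driven open Bose gas with $N$ components approaches effective equilibrium at its condensation transition. Two exponents control this approach. One governs the loss of coherent dynamics and already exists in equilibrium. The other governs the restoration of detailed balance. We compute both in closed form, one order in $\epsilon=4-d$ beyond the known results, and to order $1/N$ for all $2<d<4$. In three dimensions the thermalization exponent is $-0.250/N+O(N^{-2})$. For large $N$, an arbitrarily weak violation of detailed balance therefore destabilizes the equilibrium critical point, although that point is stable for every $N$ near four dimensions. For $N=1$ the three-loop series gives a decoherence exponent of about $0.044$.

---

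A condensate sustained by pumping against loss has no microscopic reason to be in a Gibbs state. Its critical fluctuations are nevertheless believed to become thermal at long wavelengths in three dimensions. Using a truncated functional renormalization group (RG), Sieberer, Huber, Altman and Diehl [1,2] found a flow to the fixed point of the relaxational Model A [3]. They obtained an exponent $0.101$ for the decay of the coherent couplings, against $0.143$ under equilibrium conditions, and took the difference to define a new universality class.

Controlled results exist only at leading order. Risler, Prost and Jülicher [4] found a correction exponent $\epsilon/5$ and a second one of order $\epsilon^2$. Täuber and Diehl [5] obtained $4\ln(4/3)\,\eta$ for the second, where $\eta$ is the static anomalous dimension. Sezik [6] recently extended this to $U(N)$ symmetry and found the drive irrelevant for all $N$. Nonthermal fixed points are known in related models with several quartic couplings [7,8], where they appear at lowest order in $\epsilon$.

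In this letter we go beyond leading order, with three results. *(i) Decoherence* – To all orders, the exponent of Ref. [5] belongs to an equilibrium model. We obtain it to order $\epsilon^3$. *(ii) Thermalization* – A separate exponent measures the violation of detailed balance. We obtain it to order $\epsilon^2$. *(iii) Breakdown of effective equilibrium* – At order $1/N$ this second exponent changes sign at $d\approx3.44$ and is negative for all $2<d\le3$. The derivations use renormalized perturbation theory and are given in the Supplementary Information (SI).

*Open system dynamics* – Near the transition, the order parameter $\psi\in\mathbb C^N$ obeys [1,6]

$$Z\partial_t\psi=\left(K\nabla^2-\tau-\tfrac12U|\psi|^2\right)\psi+\zeta. \tag{1}$$

The coefficients are complex and $\zeta$ is $U(N)$-invariant Gaussian white noise. For $Z=1$, the real parts of $K$ and $U$ describe diffusion and two-body loss, and their imaginary parts describe propagation and elastic collisions. We write $n=2N$.

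A common phase of all coefficients only rotates the noise, and a rotating frame adjusts $\operatorname{Im}(\tau/Z)$ at will. Two angles remain:

$$\theta=\arg(K/Z),\qquad \Delta=\arg(U/K). \tag{2}$$

In the notation of Ref. [1], $\theta=r_K$ and $\Delta=r_u-r_K$ to linear order. The point $\theta=\Delta=0$ is the $O(n)$ Model A. The whole line $\Delta=0$ has a Gibbs steady state and is the equilibrium model with complex kinetic coefficient of Ref. [9].

*Renormalization group* – Let $l$ be the logarithm of the length scale. Complex conjugation decouples the angles from the static couplings at the Model A fixed point, and the line $\Delta=0$ is invariant under the flow (SI, Sec. I). Hence, to all orders, the linearized flow is triangular:

$$\frac{d}{dl}\begin{pmatrix}\theta\\ \Delta\end{pmatrix}=-\begin{pmatrix}\omega_{\rm dec}&*\\0&\omega_{\rm th}\end{pmatrix}\begin{pmatrix}\theta\\ \Delta\end{pmatrix}. \tag{3}$$

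The decoherence exponent $\omega_{\rm dec}$ can be computed entirely in equilibrium. Only the thermalization exponent $\omega_{\rm th}$ is specific to the drive, and effective equilibrium is unstable if it is negative.

This sorts the earlier results. Each row of the drive-sector matrix in Ref. [1] sums to $0.143$, so that is its eigenvalue along the equilibrium line (cf. Ref. [2]). The value $0.101$ is thus an approximation to $\omega_{\rm th}$. The exponent $\eta-\eta_c$ of Refs. [5,6] is $\omega_{\rm dec}$.

*Critical properties near four dimensions* – Set $L=\ln\frac43$ and $\mathcal L=\mathrm{Li}_2(\frac14)$. The two-loop vertex (SI, Sec. III) gives

$$\omega_{\rm th}=\frac{2\epsilon}{n+8}-\frac{\epsilon^2}{(n+8)^2}\left[\frac{7n+50}{3}-\frac{6(3n+14)}{n+8}+(9n+22)L\right]+O(\epsilon^3). \tag{4}$$

The three-loop propagator (SI, Sec. IV) gives

$$\frac{\omega_{\rm dec}}{\eta}=4L+\epsilon\left[L-\frac{4b+(n+2)b'}{2(n+8)}\right]+O(\epsilon^2), \tag{5}$$

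where

$$b=\frac{\pi^2}{3}+6L-21L^2-8\mathcal L\approx1.13676,\qquad b'=12L-26L^2-4\mathcal L\approx0.22979. \tag{6}$$

For the single-component condensate these become

$$\begin{aligned}\omega_{\rm th}&=\frac{\epsilon}{5}-\left(\frac{7}{75}+\frac25L\right)\epsilon^2+O(\epsilon^3),\\ \omega_{\rm dec}&=\eta\left[1.1507+0.0144\,\epsilon+O(\epsilon^2)\right]=0.02301\,\epsilon^2+0.02215\,\epsilon^3+O(\epsilon^4).\end{aligned} \tag{7}$$

For small $\epsilon$ we have $0<\omega_{\rm dec}<\omega_{\rm th}$. Detailed balance is then restored first, and the remaining coherence decays with an equilibrium exponent.

Setting $\epsilon=1$ is an extrapolation. It appears well behaved for the ratio $\omega_{\rm dec}/\eta$, which the new term changes by about one percent. With $\eta=0.0382$ [10] we estimate $\omega_{\rm dec}\approx0.044$. At large $N$ the same truncation is within 7% of the exact result below. Our estimate is about a third of the corresponding value in Ref. [1], whose truncation also overestimates the dynamical exponent ($z\approx2.12$ instead of $2.02$ [11]).

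The correction to $\omega_{\rm th}$ is large and negative. At $\epsilon=1$ the $[1/1]$ Padé approximant is $0.098$, close to the value $0.101$ of Ref. [1], but the plain sum is $-0.008$. This calls for an expansion that is controlled directly in three dimensions.

*Critical properties at large $N$* – Both angles are marginal at $N=\infty$, so the first correction in $1/N$ decides their fate. Define

$$f(x)=2\int_0^{1/2}dy\,[y(1+x-y)]^{-\epsilon/2},\qquad \rho=\frac{f(0)}{f(1)},\qquad w=-\frac{f'(1)}{f(1)}. \tag{8}$$

For $2<d<4$, up to terms of order $N^{-2}$, we find (SI, Sec. V)

$$\omega_{\rm dec}=\frac{d\,\eta}{\epsilon}\,\rho w, \tag{9}$$

$$\omega_{\rm th}=\frac{\eta}{\epsilon}\left\{2d^2-6d+8-\rho\left[d(d-1)+\frac{\epsilon(d+2)}{9}+4\left(w-\frac{\epsilon}{3}\right)^2\right]\right\}. \tag{10}$$

In $d=3$ one has $\rho=3/2$, $w=\sqrt3/(2\pi)$ and $\eta=4/(3\pi^2N)$. Therefore

$$\omega_{\rm dec}=\frac{3\sqrt3}{\pi^3N},\qquad \omega_{\rm th}=-\frac{4}{3\pi^2N}\left(\frac52-\frac{2\sqrt3}{\pi}+\frac{9}{2\pi^2}\right)\approx-\frac{0.250}{N}. \tag{11}$$

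Thus the violation of detailed balance is a relevant perturbation in three dimensions at large $N$. To reach the Model A fixed point one must tune $\Delta$ to zero in addition to tuning the pump. The instability holds for all $2<d\le3$, and the sign changes at $d\approx3.44$ (SI, Sec. VI). This is why the leading order in $\epsilon$ does not detect it.

The $\epsilon$ and $1/N$ expansions agree where they overlap. The same integrals also reproduce the known three-loop value of $z$ [12] and the known $1/N$ corrections to $z$ and $\nu$ [13,14].

*Experimental detection* – Where both exponents are positive, Eq. (3) implies the critical dispersion

$$\omega(q)\simeq q^z\left(-iD_0+A_1q^{\omega_{\rm dec}}+A_2q^{\omega_{\rm th}}\right),$$

with non-universal amplitudes. Only $A_2$ vanishes in equilibrium, so a power-law decay of the ratio of peak shift to linewidth does not by itself reveal the drive.

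A more selective probe is the equal-time correlation between the density $|\psi|^2$ and the current $\operatorname{Im}\psi^\dagger\nabla\psi$. It is odd under complex conjugation and so vanishes on the whole line $\Delta=0$. To linear order its scaling part is proportional to the running $\Delta$, which isolates $\omega_{\rm th}$. We have not computed its amplitude. Since the exponents are small, either effect will appear as a slow drift with scale.

*Conclusions* – We have separated the exponents for decoherence and thermalization at the driven condensation transition, and computed both at next-to-leading order in $\epsilon$ and at order $1/N$. Effective equilibrium fails at the three-dimensional critical point when the number of components is large.

Two questions remain open. Our linear analysis does not show whether the unstable flow ends at a nonthermal fixed point or in a first-order transition. Our series also does not fix the sign of $\omega_{\rm th}$ for $N=1$ in $d=3$. If it is positive, as Ref. [1] and the Padé estimate indicate, a critical number of components separates thermalizing from non-thermalizing transitions.

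---

# Supplementary Information

## I. Symmetry constraints on the flow

We regard $\psi$ as a real vector $\phi\in\mathbb R^n$. Multiplication by $i$ becomes an antisymmetric matrix $J$.

Complex conjugation maps Eq. (1) to itself with $(\theta,\Delta)\to(-\theta,-\Delta)$. The flow functions of the angles are therefore odd in the angles, and those of the real couplings are even. The mixed derivatives vanish at $\theta=\Delta=0$. The block-diagonal form found in Ref. [1] is thus exact.

For $\Delta=0$, choose the rotating frame in which $\tau/K$ is real. The drift is then $-(K/Z)\,\delta H/\delta\phi$, with $H$ a real $O(n)$ Ginzburg-Landau functional. The part proportional to $J\,\delta H/\delta\phi$ conserves $H$ and has zero divergence in field space. The steady state is therefore a Gibbs state for any $\theta$, also when a static source is added to $H$ [5,9].

It follows that the zero-frequency vertex functions with one response leg equal the real static ones, up to a common factor. No relative phase of $U$ and $K$ is generated, which gives Eq. (3). We may consequently compute $\omega_{\rm dec}$ at $\Delta=0$ and $\omega_{\rm th}$ at $\theta=0$.

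From now on we work to first order in the angles. We choose units with noise variance 2 per real component and

$$Z=1,\qquad K=1+\theta J,\qquad U=gu,\qquad u=1+(\theta+\Delta)J.$$

For $t>0$ the critical response and correlation propagators are $G=e^{-Kp^2t}$ and $C=G/p^2$. In a graph with one external response leg, the $G$ lines form a spanning tree. Its root is the latest vertex, which carries that leg. All other lines are $C$ lines.

We use the static results [15]

$$g_*=\frac{\epsilon}{n+8}+\frac{3(3n+14)}{(n+8)^3}\epsilon^2+O(\epsilon^3),\qquad \eta=\frac{n+2}{2}g_*^2\left[1-\frac{n+8}{4}g_*+O(g_*^2)\right]. \tag{S1}$$

## II. The two-particle bubble

All our integrals reduce to one function. With $E_q=q^2+\sigma_0$ and $\int_q=\int d^dq/(2\pi)^d$, a Feynman parameter gives

$$\begin{aligned}\Pi(p,s)&=\int_q\frac{2}{E_q(s+E_q+E_{p+q})}\\&=\frac{\Gamma(\epsilon/2)}{(4\pi)^{d/2}}\;2\int_0^{1/2}dy\,\left[y(p^2+s-yp^2)+\sigma_0\right]^{-\epsilon/2}\\&=\frac{\Gamma(\epsilon/2)}{(4\pi)^{d/2}}\,p^{-\epsilon}\left[f(x)+\frac{\sigma_0}{p^2}f_\sigma(x)+\dots\right],\qquad x=\frac{s}{p^2}.\end{aligned} \tag{S2}$$

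The mass $\sigma_0$ is needed only in Sec. V, and $f_\sigma$ is defined by continuation from $\epsilon<0$.

Let $Q(p,t)=\int_qC(q,t)C(p+q,t)$ at $\theta=0$. Then $\Pi(p,s)$ is the Laplace transform of $-\partial_tQ$, and $[\Pi(p,0)-\Pi(p,s)]/s$ is that of $Q$.

With $h=[(1+2x)/4]^{-\epsilon/2}$ we have

$$(1+x)f'=(1-\epsilon)f-h,\qquad (1+x)^2f_\sigma=2\left[(1-\epsilon)f+xh\right]. \tag{S3}$$

The first identity follows by rescaling $y\to(1+x)y$ in Eq. (8). The second follows by integrating $\partial_y\{(1+x-2y)[y(1+x-y)]^{-\epsilon/2}\}$ over $0<y<\frac12$.

Expand $f=1-\frac\epsilon2a_1+\frac{\epsilon^2}{8}a_2+\dots$, where $a_k(x)=2\int_0^{1/2}dy\,\ln^k[y(1+x-y)]$. Direct integration gives

$$\begin{gathered}a_1(0)=-2,\qquad a_1(1)=3L-2,\qquad a_1'(1)=2L,\\ a_2(0)=8-\frac{\pi^2}{3},\qquad a_2'(1)=-2L^2-4\mathcal L.\end{gathered} \tag{S4}$$

At $x=1$, the $\epsilon^2$ term of Eq. (S3) reads $2a_2'=a_2+4a_1-L^2$. Hence $a_2(1)=8-12L-3L^2-8\mathcal L$.

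In Secs. III and IV we use minimal subtraction and absorb $\Gamma(1+\epsilon/2)/(4\pi)^{d/2}$ into $g$. After subdivergences are removed, the poles of a logarithmically divergent graph do not depend on the infrared regulator [15]. We therefore set external momenta to zero and restrict the outer loop to $p>1$:

$$\int_{p>1}p^{-4-k\epsilon}=\frac{2+\epsilon+O(\epsilon^2)}{(k+1)\epsilon}.$$

A divergent bubble is subtracted by replacing $\Pi$ with $\Pi_R=\frac2\epsilon(p^{-\epsilon}f-1)$. We need two integrals, where $\simeq$ denotes the pole part:

$$W(x)=\int_{p>1}\frac{\Pi_R(p,xp^2)}{p^4}\simeq\frac{2+\epsilon}{\epsilon^2}\,[f(x)-2]\simeq-\frac{2}{\epsilon^2}-\frac{1+a_1(x)}{\epsilon}, \tag{S5}$$

$$\begin{aligned}B(x)&=\int_{p>1}\frac{\Pi_R(p,0)^2-\Pi_R(p,xp^2)^2}{p^4}\\&\simeq\frac{4(2+\epsilon)}{\epsilon^3}\left[\frac{f(0)^2-f(x)^2}{3}-f(0)+f(x)\right]\\&\simeq-\frac{4[a_1(x)-a_1(0)]}{3\epsilon^2}+\frac{b(x)}{3\epsilon}.\end{aligned} \tag{S6}$$

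Here $b(x)=\left[a_2-2a_1^2-2a_1\right]_0^x$. By Eq. (S4), $b(1)$ and $b'(1)$ are the constants in Eq. (6).

If a subtracted $k$-loop graph adds a simple pole $r/\epsilon$ to $Z$, $K$ or $U$, it adds $kr$ to the $l$-derivative of that coefficient. Field renormalization cancels in the relative phases $\theta$ and $\Delta$.

## III. Flow of the vertex at two loops

Set $\theta=0$. The nonlinear force is $F=UV$ with $V=\frac12\phi^2\phi$. Indices after a comma denote derivatives with respect to $\phi$. In particular,

$$V_{i,jkm}=T_{ijkm}=\delta_{ij}\delta_{km}+\delta_{ik}\delta_{jm}+\delta_{im}\delta_{jk}.$$

The one-loop graph adds $-F_{i,jk}F_{j,k}/\epsilon$ to $F_i$. At two loops, the chain of two bubbles factorizes and has no simple pole after subtraction.

The other two-loop topology has a vertex 0 with two external legs and vertices 1, 2 with one each. Single lines of momentum $p$ join 0 to 1 and to 2. Two lines of momenta $q$ and $q'=p+q$ join 1 to 2. Let $S=p^2+q^2+q'^2$.

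There are five inequivalent response trees, listed below with arrows pointing backward in time. The tensors include the static symmetry factor. The integrands result from the time integrations, summed over equivalent trees.

| | Tree | Tensor | Integrand | Integral | Residue |
|---|---|---|---|---|---|
| 1 | $0\to1,\ 0\to2$ | $\frac14F_{i,jk}F_{j,mr}F_{k,mr}$ | $\frac{1}{p^2q^2q'^2S}$ | $W(0)-W(1)$ | $3L$ |
| 2 | $0\to1\to2$ | $\frac14F_{i,jk}F_{j,mr}F_{m,rk}$ | $\frac{2}{p^4q^2S}$ | $W(1)$ | $1-3L$ |
| 3 | $1\to0,\ 1\to2$ | $\frac12F_{i,jmr}F_{j,k}F_{m,rk}$ | $\frac{1}{p^4q^2S}+\frac{2}{p^2q^2S^2}$ | $\frac12W(1)-W'(1)$ | $\frac{1+L}{2}$ |
| 4 | $1\to0\to2$ | $\frac12F_{i,jmr}F_{j,k}F_{k,mr}$ | $\frac{1}{q^2q'^2S^2}$ | $W(0)-W(1)+W'(1)$ | $L$ |
| 5 | $1\to2\to0$ | $\frac12F_{i,jmr}F_{m,rk}F_{k,j}$ | $\frac{1}{p^4q^2S}$ | $\frac12W(1)$ | $\frac{1-3L}{2}$ |

Rows 1–2 and rows 3–5 each sum to the static integral $W(0)$, as they must for a potential force.

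The root vertex supplies an overall factor $U$. The phase of $U$ therefore changes through one insertion of $\Delta J$ at another vertex. For any matrix $X$,

$$V_{i,jk}X_{jk}=\left[(X+X^T+\operatorname{tr}X)\phi\right]_i, \tag{S7}$$

$$T_{ijmr}V_{m,rk}X_{jk}=\left[\big((n+4)X+2X^T+2\operatorname{tr}X\big)\phi\right]_i. \tag{S8}$$

We also need

$$T_{ijmr}J_{mm'}V_{m',rk}V_{j,k}=(n+6)(JV)_i, \tag{S9}$$

and the matrices

$$P_{jk}=V_{j,k}=\tfrac12\phi^2\delta_{jk}+\phi_j\phi_k,\qquad Y_{jk}=V_{j,mr}V_{k,mr}=(n+6)\phi_j\phi_k+2\phi^2\delta_{jk}.$$

Apart from the symmetry factors, the coefficients of $JV$ are as follows.

- **One loop.** Equation (S7) with $X=JP$ gives $2$.
- **Row 1.** Equation (S7) with $X=JY$ gives $2(n+6)$ for each of the two vertices, in total $4(n+6)$.
- **Row 2.** Vertex 1 gives $2(n+6)$. Vertex 2 produces an antisymmetric $X$ and gives zero.
- **Row 3.** Equation (S8) with $X=JP$ gives $3n+10$. Adding Eq. (S9) gives $4n+16$.
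- **Row 4.** Equation (S8) with $X=JP$ and $X=PJ$ gives $(3n+10)+(n-2)=4n+8$.
- **Row 5.** Equation (S8) with $X=(JP)^T$ gives $2-n$. Adding Eq. (S9) gives $8$.

Multiplying by the symmetry factors, residues and loop numbers, we obtain

$$\frac{d\arg U}{dl}=\Delta\left\{-2g+g^2\left[3(n+6)+(9n+22)L\right]\right\}. \tag{S10}$$

The sunset graph renormalizes $K$. At zero frequency, symmetrizing over its three lines turns its integrand into the static one. Its flow is thus the static expression with the dynamical tensor inserted:

$$\frac{dK_{ik}}{dl}=\tfrac16F_{i,jmr}F_{j,mrk}=\tfrac16(n+2)g^2\left[(1+\Delta J)(3+\Delta J)\right]_{ik}.$$

Hence $d\arg K/dl=\frac23(n+2)g^2\Delta$. Since $\Delta=\arg U-\arg K$,

$$\omega_{\rm th}=2g_*-\left[\frac{7n+50}{3}+(9n+22)L\right]g_*^2+O(g_*^3). \tag{S11}$$

Inserting Eq. (S1) gives Eq. (4).

## IV. Flow of the inverse propagator at three loops

Set $\Delta=0$ and divide the equation of motion by $K$. All vertices become $gT$, and the response line becomes $KG=-\dot C$. We show that the self-energy is then a time derivative, $\Sigma(t)=\dot M(t)$. This adapts the diagram reduction known for Model A [11,12] to complex $K$. Tensor contractions and the integral over $p$ are left implicit.

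The sunset gives $M_2=\frac16g^2CQ$.

The only three-loop topology without tadpoles has external vertices at times $t$ and $0$. They are joined by a single line, and each is joined by a bubble to an internal vertex at time $t'<t$. For $t'<0$, the sum over trees is a total $t'$-derivative and leaves a boundary term. Adding the region $0<t'<t$ gives

$$\begin{aligned}\Sigma_3&=\frac{g^3}{4}\left\{-\dot C(t)Q(t)Q(0)+\int_0^tdt'\,\dot Q(t-t')\left[\dot C(t)Q(t')+C(t)\dot Q(t')\right]\right\}\\&=-\frac{g^3}{4}\,\partial_t(CQ_2),\end{aligned}$$

where

$$Q_2(t)=Q(t)Q(0)-\int_0^tdt'\,\dot Q(t-t')Q(t').$$

Thus $M_3=-\frac14g^3CQ_2$, and the Laplace transform of $Q_2$ is $[\Pi(p,0)^2-\Pi(p,s)^2]/s$.

The zero-frequency self-energy $-M(0)$ is static and real. The coefficient of $\partial_t\phi$ becomes $K^{-1}(1+K\int_0^\infty M\,dt)$. In this logarithmically divergent integral, the only divergent subgraphs are the two bubbles of $M_3$.

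Let $J_1$ denote $J$ acting on the single line, and $J_2$ the sum of its actions on the two lines of a bubble. By $O(n)$ invariance, $J_2$ commutes with the internal vertex and $J_1+J_2$ equals the external $J$.

The single line decays at the rate $(1+\theta J_1)p^2$. A bubble is symmetric in its two lines, so to first order its time argument is simply multiplied by $1+\frac12\theta J_2$. The time integral of $M$ therefore gives $(1-\theta J_1)$ times $W(0)-W(x)$ at two loops, or times $B(x)$ at three loops, with

$$x=1+\theta\left(J_1-\tfrac12J_2\right).$$

For the contractions we use

$$T_{ijmr}T_{mrkk'}=(n+4)\delta_{ij}\delta_{kk'}+2\delta_{ik}\delta_{jk'}+2\delta_{ik'}\delta_{jk}.$$

The sunset has weight $3(n+2)$, which becomes $(n+2)J$ with $J_1$ inserted. The three-loop graph has weight $(n+2)(n+8)$, which becomes $(n+2)(n+4)J$. In effect $J_1=\alpha J$, with $\alpha=\frac13$ and $\alpha=\frac{n+4}{n+8}$ respectively.

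Including the prefactor $K$, a residue $r(x)$ enters as

$$r(1)+\theta J\left[(1-\alpha)\,r(1)+\tfrac12(3\alpha-1)\,r'(1)\right].$$

Equations (S5) and (S6) now give the logarithmic flow of the coefficient of $\partial_t\phi$. Its real part is $z-2+\eta$ and its imaginary part is $\omega_{\rm dec}\theta$:

$$z-2+\eta=(n+2)g_*^2\left[3L-\frac{n+8}{4}\,b\,g_*\right]+O(g_*^4), \tag{S12}$$

$$\omega_{\rm dec}=(n+2)g_*^2\left[2L-\frac{4b+(n+2)b'}{4}\,g_*\right]+O(g_*^4). \tag{S13}$$

Dividing Eq. (S13) by $\eta$ gives Eq. (5). Equation (S12) gives $z=2+(6L-1)(1-0.1885\,\epsilon)\eta$, which is the result of Antonov and Vasil'ev [12].

## V. Flow at order $1/N$

We follow the large-$n$ method of Refs. [13,14]. Write the nonlinear force as $u\sigma\phi$, with the real field $\sigma=\frac g2\phi^2$. At $n=\infty$ the fluctuating part of $\sigma$ has scaling dimension 2. The marginal terms odd in $J$ are then $J\partial_t\phi$, $J\nabla^2\phi$ and $\sigma J\phi$.

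To first order in the angles, a closed $\phi$ loop contains $J$ only through $\operatorname{tr}J=0$. The $\sigma$ propagators are therefore those of Model A. Summing the bubble chain gives the retarded interaction

$$D(p,s)=\frac{g}{1+\frac n2g\,\Pi(p,s)}\;\to\;\frac{2}{n\,\Pi(p,s)}$$

at long wavelengths. By the fluctuation-dissipation relation, the $\sigma$ correlation function has Laplace transform $[D(p,s)-D(p,0)]/s$.

In a constant background $\sigma_0$, the inverse response at momentum $k$ and Laplace frequency $\Omega$ is $\Omega+Kk^2+u\sigma_0+\Sigma$. Two graphs contribute at order $1/n$: a $C$ line with the retarded interaction, and a $G$ line with the $\sigma$ correlator. Set

$$E=(p+k)^2+\sigma_0,\qquad s=\Omega+K(p+k)^2+u\sigma_0.$$

Then

$$\begin{aligned}\Sigma&=u\int_p\left[\frac{D(p,s)}{E}+u\,\frac{D(p,0)-D(p,s)}{s}\right]\\&=u\int_p\left\{\frac{D(p,0)}{E}+\frac{\Delta J(p+k)^2-\Omega}{Es}\left[D(p,0)-D(p,s)\right]\right\}.\end{aligned} \tag{S14}$$

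The logarithmic parts of the coefficients of $\Omega$, $k^2$ and $\sigma_0$ give the flows of $Z$, $K$ and $u$. The $\sigma_0$ derivative includes the two-loop vertex graphs, through the dependence of $D$ on $\sigma_0$.

The bubble also contains a term of order $\sigma_0^{d/2-1}$, from loop momenta $q^2\sim\sigma_0$. It represents the operator $\phi^2$, generated with a coefficient proportional to $\int p^{\epsilon}\,dp/p$. Since $\phi^2=2\sigma/g$, it yields no infrared logarithm, and its higher powers are irrelevant. As in the static theory, only $f_\sigma$ enters.

Let $v(x)=f(0)/f(x)$, so that $v(1)=\rho$ and $v'(1)=\rho w$. Over a momentum range of logarithmic width $l$,

$$\int_p\frac{D(p,0)}{p^4}=\mathcal A\,l,\qquad \mathcal A=\frac{4}{n\,\Gamma(\epsilon/2)\Gamma(d/2)f(0)}.$$

**Coefficient of $\Omega$.** At $\Delta=0$ we have $u=K$, and Eq. (S14) gives $dZ/dl=\mathcal A\,[v(1+\theta J)-1]$. Hence

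$$z-2+\eta=\mathcal A(\rho-1),\qquad \omega_{\rm dec}=\mathcal A\rho w. \tag{S15}$$

**Coefficient of $k^2$.** Now set $\theta=0$. The angular average of a function $\Psi\big((p+k)^2/p^2\big)$ contains the term $\frac{k^2}{p^2}\left[\Psi'(1)+\frac2d\Psi''(1)\right]$.

The first term in the second line of Eq. (S14) has $\Psi=1/x$. It contributes $u\eta$ to $dK/dl$, where $\eta=\epsilon\mathcal A/d$. With Eq. (S15), this establishes Eq. (9). The second term has $\Psi=(1-v)/x$. Together they give

$$\frac{d\arg K}{dl}=\Delta\,\mathcal A\left[\frac\epsilon d\,(2-\rho+\rho w)-\frac2d\,v''(1)\right]. \tag{S16}$$

Equation (S3) gives $h/f=2w+1-\epsilon$ and $2f''=-\epsilon f'+\epsilon h/3$ at $x=1$. Therefore

$$v''(1)=\rho\left[2w^2-\frac\epsilon6\,(5w+1-\epsilon)\right]. \tag{S17}$$

**Coefficient of $\sigma_0$.** Equation (S3) gives

$$f_\sigma(0)=2(1-\epsilon)f(0),\qquad f_\sigma(1)+f'(1)=(1-\epsilon)f(1).$$

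The first term of Eq. (S14) adds $-(2d-5)\mathcal A\,u$ to $du/dl$, which does not change the phase of $u$. The second term is $u\Delta J\int_p(p^2/E^2)[D(p,0)-D(p,E)]$. Expanding it in $\sigma_0$ yields

$$\begin{aligned}\frac{d\arg u}{dl}&=\Delta\,\mathcal A\left[-2(1-\rho)-\frac{f_\sigma(0)}{f(0)}+\rho\,\frac{f_\sigma(1)+f'(1)}{f(1)}\right]\\&=\Delta\,\mathcal A\left[(d-1)\rho-2(d-2)\right].\end{aligned} \tag{S18}$$

Subtracting Eq. (S18) from Eq. (S16) and using Eq. (S17), we obtain

$$\frac{\omega_{\rm th}}{\eta}=\frac d\epsilon\left[2(d-2)-(d-1)\rho\right]+2-\rho\left[\frac{2+\epsilon}{3}-\frac{8w}{3}+\frac{4w^2}{\epsilon}\right]. \tag{S19}$$

Completing the square in $w$ gives Eq. (10).

**Checks.** The real part of the $\sigma_0$ flow gives $d-1/\nu=2-\eta-(2d-5)\mathcal A$. In $d=3$ this is $\nu=1-32/(3\pi^2n)$, and Eq. (S15) is $z=2+\eta/2$. These are the known values [13,14].

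For small $\epsilon$, inserting Eq. (S4) into Eqs. (S19) and (9) gives

$$\frac{\omega_{\rm th}}{\eta}=\frac4\epsilon-\frac{11}{3}-18L+O(\epsilon),\qquad \frac{\omega_{\rm dec}}{\eta}=4L+\epsilon\left(13L^2-5L+2\mathcal L\right)+O(\epsilon^2).$$

Both coincide with the $n\to\infty$ limits of Eqs. (4) and (5).

## VI. Sign of the thermalization exponent

Let $R(d)$ be the expression in braces in Eq. (10). It has the sign of $\omega_{\rm th}$.

Take $2<d\le3$, so that $\epsilon\ge1$. Since $2-y\ge2(1-y)$, Eq. (8) implies $\rho\ge2^{\epsilon/2}>7/5$. The square bracket in Eq. (10) is at least $d(d-1)+4\epsilon/9$. Therefore

$$R(d)<2d^2-6d+8-\frac75\left[d(d-1)+\frac{4(4-d)}{9}\right]=\frac{27d^2-179d+248}{45}.$$

The right-hand side is convex, and equals $-2/45$ at $d=2$ and $-46/45$ at $d=3$. Hence the $1/N$ coefficient of $\omega_{\rm th}$ is negative throughout $2<d\le3$.

In $d=3$, Eq. (8) integrates to $f(x)=4\arcsin\left([2(1+x)]^{-1/2}\right)$. Thus $f(0)=\pi$, $f(1)=2\pi/3$ and $f'(1)=-1/\sqrt3$, which gives Eq. (11).

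Since $R(4)=4$, the sign changes between three and four dimensions. To locate the change we use Eq. (S3) together with

$$f(0)=\frac{\Gamma(d/2-1)^2}{\Gamma(d-2)},\qquad f(1)=\sum_{k\ge0}\frac{(\epsilon/2)_k}{k!}\,\frac{4^{-k}}{k+1-\epsilon/2},$$

where $(a)_k$ is the rising factorial. At $d=3.5$ these give $\rho=1.2339$, $w=0.1413$ and $R=0.32$. At $d=3.4$ they give $\rho=1.2849$, $w=0.1688$ and $R=-0.23$. Interpolation places the zero at $d\approx3.44$.
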